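# A short proof of the $e^{C/T}$ control cost for the Stokes system with $n-1$ scalar controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaves-Silva, Ferreira-Silva and Souza proved that the Stokes system is null controllable at cost $Ce^{C/T}$ by controls with one vanishing component. We give a short, self-contained proof. It uses an exponential weight in the missing direction and one Carleman inequality, for functions vanishing near the boundary. No semiclassical analysis, boundary trace estimate or pressure estimate is needed. The proof works in every dimension $n\ge2$ and for $C^2$ domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\geq 2$, be a bounded connected open set with $C^2$ boundary, and let $\omega\subset\Omega$ be open and nonempty. Let $V=\{u\in H^1_0(\Omega)^n:\operatorname{div}u=0\}$, and let $H$ be the closure of $V$ in $L^2(\Omega)^n$. The Stokes operator $A$ is the positive self-adjoint operator on $H$ defined by
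$$\int_\Omega Au\cdot v=\int_\Omega\nabla u:\nabla v\qquad(v\in V).$$
It has compact inverse. We write $u'=(u_1,\dots,u_{n-1})$, and $\|\cdot\|_U$ for the norm of $L^2(U)$.

**Theorem 1.** *There is $C=C(\Omega,\omega)$ such that the following hold for every $T>0$.*

*(a) For every $z_0\in H$, the solution $z(t)=e^{-tA}z_0$ satisfies*
$$\|z(T)\|_\Omega^2\le Ce^{C/T}\int_0^T\|z'(t)\|_\omega^2\,dt .$$

*(b) For every $u_0\in H$ there is a control $f=(f_1,\dots,f_{n-1},0)$ with*
$$\|f\|_{(0,T)\times\omega}\le Ce^{C/T}\|u_0\|_\Omega$$
*such that the solution of*
$$u_t-\Delta u+\nabla p=f1_\omega,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0$$
*satisfies $u(T)=0$.*

By relabelling the coordinates, any one component may be chosen as the vanishing one.

### Previous results

Null controllability with $n-1$ components was proved by Fernández-Cara, Guerrero, Imanuvilov and Puel [4] under a geometric condition on $\omega$. Coron and Guerrero [3] removed that condition. Their argument gives the cost $e^{C/T^9}$. With all $n$ components, the cost $e^{C/T}$ is due to Chaves-Silva and Lebeau [2].

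For smooth domains and $n=2,3$, Theorem 1 is the main result of Chaves-Silva, Ferreira-Silva and Souza [1, Theorems 1.3 and 1.4]. Theirs is the only proof I know. The later work [9] on the Boussinesq system uses their spectral inequality as an input.

The proof in [1] passes to an elliptic system in $n+1$ variables and applies Carleman estimates in the interior and at the boundary. It then splits the unknown boundary trace of $\Delta u'$ into three microlocal pieces. Each piece is estimated with the help of a separate semiclassical result from [2].

### What is new

The contribution is the proof. The extension to $C^2$ domains and to all dimensions is a by-product.

Let $z$ be a solution made of eigenfunctions with eigenvalues at most $\lambda^2$. We measure it in the space-time $L^2$ norm $\|\cdot\|_\rho$ with weight
$$\rho(t,x)=e^{\lambda x_n}(\cosh\lambda t)^{-2\lambda}.$$
With $E=\|\nabla z\|_\rho+\lambda\|z\|_\rho$, we prove two inequalities:
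$$E\le C\lambda\|z'\|_\rho,\qquad\qquad \tau\|z'\|_\rho\le CE+e^{C\tau}\|1_\omega z'\|_\rho\quad(\tau\gg\lambda).$$
Taking $\tau$ to be a large multiple of $\lambda$ closes the estimate.

In the first inequality, the factor $e^{\lambda x_n}$ lets the divergence condition recover $z_n$ from $z'$ with no loss of a power of $\lambda$. In the second, we cut off at distance about $1/\tau$ from $\partial\Omega$. The resulting errors are controlled by $E$, so the boundary values of $\Delta z'$ never appear.

The fixed-time spectral inequality [1, Theorem 1.5], which is the intermediate step in [1], is bypassed. It is neither used nor reproved here.

Several ingredients are borrowed:

- Applying the Laplacian to the observed components to remove the pressure comes from [3, 1].
- Analyticity in an auxiliary variable is used in [2] for a purpose similar to that of Lemma 3.
- Lemma 2 is a weighted form of the Caccioppoli inequality for the stationary Stokes system (cf. [7]).
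- Lemma 5 adds one step to the classical Carleman computation [5].
- The final iteration is Miller's form [11] of the Lebeau–Robbiano method [10].

### Quoted facts

Apart from basic analysis, we use three textbook results.

**(F1) Bogovskii's lemma** [6, Lemma III.3.1]. Let $U$ be a bounded open set that is star-shaped with respect to every point of a ball of radius $r$. If $g\in L^2(U)$ has mean zero, there is $b\in H^1_0(U)^n$ with $\operatorname{div}b=g$ and $\|\nabla b\|_U\le C\|g\|_U$. The constant depends only on $n$ and an upper bound for $\operatorname{diam}(U)/r$.

**(F2) Hardy's inequality** [8, §1.4.4]. With $d(x)=\operatorname{dist}(x,\partial\Omega)$, one has $\|g/d\|_\Omega\le C\|\nabla g\|_\Omega$ for $g\in H^1_0(\Omega)$.

**(F3) The Fursikov–Imanuvilov function** [5, Lemma 1.1]. For each nonempty open $\omega_0\Subset\Omega$ there is $\eta\in C^2(\overline\Omega)$ with $\eta>0$ in $\Omega$, $\eta=0$ on $\partial\Omega$, and $\nabla\eta\ne0$ on $\overline\Omega\setminus\omega_0$.

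## 2. Notation

Shrinking $\omega$, we assume $\omega\Subset\Omega$, and we fix a ball $\omega_0\Subset\omega$. The positive constants $c,C$ depend only on $\Omega$ and $\omega$. Throughout,
$$\lambda\ge\lambda_0,\qquad \tau\ge M_0\lambda,$$
where $\lambda_0,M_0\ge1$ are sufficiently large constants of the same kind. The operators $\nabla$ and $\Delta$ act in $x$.

Put
$$m(x)=e^{\lambda x_n},\qquad \theta(t)=e^{\ell(t)}=(\cosh\lambda t)^{-2\lambda},\qquad \rho=\theta m .$$
Then
$$|\dot\ell|\le2\lambda^2,\qquad|\ddot\ell|\le2\lambda^3,\qquad\theta(t)\le\min\bigl(1,\,4^\lambda e^{-2\lambda^2|t|}\bigr).\tag{1}$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R\times\Omega)$, and set $\|f\|_\rho=\|\rho f\|$.

Let $(e_j)$ be an orthonormal basis of $H$ with $Ae_j=\mu_je_j$. A *low-frequency solution* is a finite sum
$$z(t)=\sum_{\mu_j\le\lambda^2}a_je^{-\mu_jt}e_j,\qquad a_j\in\mathbb R,\quad t\in\mathbb R .$$
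It grows at most like $e^{\lambda^2|t|}$. By (1), the weighted integrals below therefore converge, and integration by parts in $t$ produces no boundary terms.

In Sections 3 and 4, $z$ is a low-frequency solution and
$$E=\|\nabla z\|_\rho+\lambda\|z\|_\rho .$$

## 3. The weight recovers the missing component

**Lemma 2.** *For $u\in D(A)$,*
$$\|m\nabla u\|_\Omega^2\le C\lambda^2\|mu\|_\Omega^2+C\|mAu\|_\Omega\|mu\|_\Omega .$$

*Proof.* We correct $m^2u$ to obtain a divergence-free test function.

Let $r=1/\lambda$. Cover $\overline\Omega$ by balls $B_j$ of radius $r$, centred in $\overline\Omega$ and with bounded overlap. Choose them so that there is a subordinate partition of unity $(\chi_j)$ on $\overline\Omega$ with $|\nabla\chi_j|\le C\lambda$.

For $\lambda_0$ large, each $U_j=B_j\cap\Omega$ is star-shaped with respect to a ball of radius $r/4$. This is clear if $B_j\subset\Omega$. Otherwise, in suitable Cartesian coordinates,
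$$U_j=B(0,r)\cap\{y_n>g(y')\},\qquad g(0)\le0,\quad|\nabla g|\le1/20,$$
and the ball of radius $r/4$ centred at $(0,r/2)$ will do.

Since $\chi_jm^2u\in H^1_0(U_j)^n$, its divergence $u\cdot\nabla(\chi_jm^2)$ has mean zero on $U_j$. By (F1) and Poincaré's inequality, there is $b_j\in H^1_0(U_j)^n$ with the same divergence and
$$\lambda\|b_j\|_{U_j}+\|\nabla b_j\|_{U_j}\le C\lambda\|m^2u\|_{U_j}.$$
Extend $b_j$ by zero and put $b=\sum_j b_j$. Then $m^2u-b\in V$. On each $U_j$ the weight $m$ varies by a factor of at most $e^2$, so bounded overlap gives
$$\lambda\|m^{-1}b\|_\Omega+\|m^{-1}\nabla b\|_\Omega\le C\lambda\|mu\|_\Omega .$$
Testing $Au$ against $m^2u-b$ yields
$$\begin{aligned}\|m\nabla u\|_\Omega^2&=-2\lambda\int_\Omega m^2u\cdot\partial_nu+\int_\Omega\nabla u:\nabla b+\int_\Omega Au\cdot(m^2u-b)\\&\le C\bigl(\lambda\|m\nabla u\|_\Omega+\|mAu\|_\Omega\bigr)\|mu\|_\Omega .\end{aligned}$$
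Young's inequality finishes the proof. ∎

The bound $\|Az\|_\Omega\le\lambda^2\|z\|_\Omega$ is trivial without the weight $m$. The next lemma shows that it survives the weight, up to a constant, after averaging in time.

**Lemma 3.** $\ \|Az\|_\rho\le C\lambda^2\|z\|_\rho$.

*Proof.* For real $t$ and $|s|\le1/\lambda$,
$$\operatorname{Re}\cosh\lambda(t+is)=\cosh(\lambda t)\cos(\lambda s)\ge\tfrac12\cosh\lambda t .$$
So $Y=\rho z$ extends holomorphically to this strip, with values in complex $L^2(\Omega)^n$, and $|\theta(t+is)|\le4^\lambda\theta(t)$. Orthonormality gives $\|z(t+is)\|_\Omega=\|z(t)\|_\Omega$. Also $\sup_\Omega m/\inf_\Omega m\le e^{\lambda\operatorname{diam}\Omega}$. Hence
$$\|Y(t+is)\|_\Omega\le e^{B\lambda}\|Y(t)\|_\Omega,\qquad B=2+\operatorname{diam}\Omega .$$

Let $\widehat Y(\sigma)$ be the Fourier transform in $t$. By shifting the contour, the transform of $Y(\cdot\pm i/\lambda)$ is $e^{\mp\sigma/\lambda}\widehat Y(\sigma)$. Plancherel's theorem gives
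$$\int e^{2|\sigma|/\lambda}\|\widehat Y(\sigma)\|_\Omega^2\,d\sigma\le2e^{2B\lambda}\int\|\widehat Y(\sigma)\|_\Omega^2\,d\sigma .$$
Put $R=B\lambda^2\geq\lambda$. The function $\sigma^2e^{-2\sigma/\lambda}$ decreases for $\sigma\ge\lambda$, so for all real $\sigma$,
$$\sigma^2\le R^2\bigl(1+e^{-2B\lambda}e^{2|\sigma|/\lambda}\bigr).$$
Therefore $\|Y_t\|^2\le3R^2\|Y\|^2$. Since $\rho Az=-\rho z_t=\dot\ell\, Y-Y_t$, the lemma follows from (1). ∎

**Proposition 4.** $\ E\le C\lambda\|z'\|_\rho$.

*Proof.* Apply Lemma 2 to $z(t)$, multiply by $\theta^2$ and integrate in $t$. By Cauchy–Schwarz and Lemma 3,
$$\|\nabla z\|_\rho\le C\lambda\|z\|_\rho.\tag{2}$$
We have $\partial_n(\rho^2)=2\lambda\rho^2$, and $\rho$ does not depend on $x_1,\dots,x_{n-1}$. Two integrations by parts and $\operatorname{div}z=0$ give
$$\lambda\|z_n\|_\rho^2=-\iint\rho^2z_n\,\partial_nz_n=\sum_{k<n}\iint\rho^2z_n\,\partial_kz_k=-\sum_{k<n}\iint\rho^2z_k\,\partial_kz_n .$$
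By (2), $\|z_n\|_\rho^2\le C\|z'\|_\rho\|z\|_\rho$. Adding $\|z'\|_\rho^2$ to both sides gives $\|z\|_\rho\le C\|z'\|_\rho$. Together with (2), this proves the claim. ∎

## 4. Observing the first $n-1$ components

### The Carleman weight

Take $\eta$ from (F3) and a number $L>\max|D^2\eta|$. For $\beta>0$ put
$$\phi=e^{\beta\eta}-1,\qquad q=L\beta e^{\beta\eta}.$$
Then $D^2\phi=\beta e^{\beta\eta}(D^2\eta+\beta\nabla\eta\otimes\nabla\eta)$. Fix $\beta$ so that $\beta|\nabla\eta|^2>2L$ on $\overline\Omega\setminus\omega_0$. This gives
$$D^2\phi+qI>0\ \text{ on }\overline\Omega,\qquad(D^2\phi-qI)\nabla\phi\cdot\nabla\phi>0\ \text{ on }\overline\Omega\setminus\omega_0 .\tag{3}$$
These strict inequalities survive a uniformly small change of the continuous function $q$. We make such a change so that $\gamma:=\Delta\phi+2q$ is a polynomial.

Since $\phi>0$ in $\Omega$, while $\phi=0$ and $\nabla\phi\neq0$ on $\partial\Omega$, we also have $\phi\ge cd$.

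**Lemma 5.** *Let $P=\Delta-a\partial_t$ with $a\in\{0,1\}$. Let $f\in C^2(\mathbb R\times\Omega)$ vanish for $x$ outside a compact subset of $\Omega$. Suppose that $f$ and its derivatives up to order two are $O(e^{\lambda^2|t|})$. Then*
$$\tau^2\|e^{\tau\phi/2}f\|_\rho\le C\|e^{\tau\phi}Pf\|_\rho+e^{C\tau}\|1_{\omega_0}f\|_\rho .$$

The usual Carleman inequality has $\tau^{3/2}e^{\tau\phi}$ on the left. We give up half of the exponent to obtain the full power $\tau^2$, which is what allows a cutoff at scale $1/\tau$.

*Proof.* We may take $f$ real and scalar. Put $\psi=\tau\phi+\lambda x_n+\ell(t)$, $w=e^\psi f$ and $F=e^\psi Pf$. Then
$$F-2\tau qw=Sw-Nw,$$
where
$$S=\Delta+|\nabla\psi|^2+a\dot\ell,\qquad N=2\nabla\psi\cdot\nabla+a\partial_t+\tau\gamma .$$
Note that $D^2\psi=\tau D^2\phi$ and $\tau\gamma-\Delta\psi=2\tau q$. For any $C^1$ function $g$ that is bounded together with its first derivatives, integration by parts gives
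$$\langle Nw,gw\rangle=\iint\Bigl(2\tau qg-\nabla\psi\cdot\nabla g-\frac a2g_t\Bigr)w^2 .\tag{4}$$
It also gives $\langle w_t,\Delta w\rangle=0$ and
$$\begin{aligned}\langle2\nabla\psi\cdot\nabla w,\Delta w\rangle&=\tau\iint\bigl(\Delta\phi\,|\nabla w|^2-2D^2\phi\,\nabla w\cdot\nabla w\bigr),\\ \langle\tau\gamma w,\Delta w\rangle&=\tau\iint\bigl(\tfrac12\Delta\gamma\;w^2-\gamma|\nabla w|^2\bigr).\end{aligned}$$
Add these to (4) with $g=|\nabla\psi|^2+a\dot\ell$. The result is
$$-\langle Nw,Sw\rangle=2\tau\iint(D^2\phi+qI)\nabla w\cdot\nabla w+\iint Gw^2,$$
where, by (1) and $\tau\ge\lambda\geq 1$,
$$\begin{aligned}G&=2\tau(D^2\phi-qI)\nabla\psi\cdot\nabla\psi-2a\tau q\dot\ell+\frac{a^2}2\ddot\ell-\frac\tau2\Delta\gamma\\&=2\tau^3(D^2\phi-qI)\nabla\phi\cdot\nabla\phi+O(\lambda\tau^2).\end{aligned}$$
By (3), the gradient term is nonnegative, and $G\ge c\tau^3-C\tau^31_{\omega_0}$ if $M_0$ is large. Expanding $\|Sw-Nw\|^2$ therefore gives
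$$\|Nw\|^2+c\tau^3\|w\|^2\le2\|F\|^2+C\tau^2\|w\|^2+C\tau^3\|1_{\omega_0}w\|^2 .$$
The term $C\tau^2\|w\|^2$ is absorbed on the left, so
$$\|Nw\|\le C\|F\|+C\tau^{3/2}\|1_{\omega_0}w\| .\tag{5}$$

Now use (4) again, with $g=e^{-\tau\phi}\le1$, and put $W=e^{-\tau\phi/2}w$. For $M_0$ large,
$$\|Nw\|\,\|W\|\ge\langle Nw,gw\rangle=\iint\bigl(\tau^2|\nabla\phi|^2+O(\lambda\tau)\bigr)W^2\ge c\tau^2\|W\|^2-C\tau^2\|1_{\omega_0}W\|^2 .$$
Thus $\tau^2\|W\|\le C\|Nw\|+C\tau^2\|1_{\omega_0}w\|$. Since $W=\rho e^{\tau\phi/2}f$, inserting (5) proves the lemma. ∎

**Proposition 6.** $\ \tau\|z'\|_\rho\le CE+e^{C\tau}\|1_\omega z'\|_\rho$.

*Proof.* Fix a smooth function $\kappa:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

*Step 1: interior bounds.* The curl of the eigenfunction $e_j$ is annihilated by $\Delta+\mu_j$. So the vorticities $\xi_{ik}=\partial_iz_k-\partial_kz_i$ are smooth in $\mathbb R\times\Omega$ and solve the heat equation. Since $\Delta z_k=\sum_i\partial_i\xi_{ik}$, the field $z$ is also smooth there, and
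$$v:=\Delta z'\qquad\text{satisfies}\qquad v_t=\Delta v .$$

Let $f$ be one of the $\xi_{ik}$ or one of their spatial derivatives. Let $\zeta\in C_c^1(\Omega)$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le C\tau$. Multiplying $f_t=\Delta f$ by $\rho^2\zeta^2f$ gives
$$\|\zeta\nabla f\|_\rho^2=\iint\dot\ell\,\rho^2\zeta^2f^2-2\iint\rho\zeta f\,\nabla(\rho\zeta)\cdot\nabla f .$$
By (1) and Young's inequality, $\|\zeta\nabla f\|_\rho\le C\tau\|1_{\operatorname{supp}\zeta}f\|_\rho$. Apply this up to three times, with $\zeta=\kappa(2\tau\phi)$, $\kappa(4\tau\phi)$ and $\kappa(8\tau\phi)$. Since $\|\xi_{ik}\|_\rho\le CE$, we obtain
$$\|1_{\{\tau\phi\ge1\}}\nabla^jv\|_\rho\le C\tau^{j+1}E,\qquad j=0,1,2 .\tag{6}$$

*Step 2: the boundary layer.* Apply (F2) to $mz(t)$ and use $\phi\ge cd$. This gives
$$\tau\|1_{\{\tau\phi\le2\}}z\|_\rho\le CE .\tag{7}$$
Let $\chi=\kappa(\tau\phi)$, so that $|\nabla\chi|\le C\tau$ and $|\Delta\chi|\le C\tau^2$. The commutator $[\Delta,\chi]=2\nabla\chi\cdot\nabla+\Delta\chi$ is supported in $\{1\le\tau\phi\le2\}$, where $e^{\tau\phi}\le e^2$. By (6) and (7),
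$$\|e^{\tau\phi}[\Delta,\chi]z'\|_\rho\le C\tau E,\qquad\|e^{2\tau\phi}[\Delta,\chi]v\|_\rho\le C\tau^3E .$$

*Step 3: two applications of Lemma 5.* We have
$$\Delta(\chi z')=\chi v+[\Delta,\chi]z',\qquad(\Delta-\partial_t)(\chi v)=[\Delta,\chi]v .$$
Apply Lemma 5 to $\chi z'$ with $a=0$ and parameter $\tau$, and to $\chi v$ with $a=1$ and parameter $2\tau$:
$$\begin{aligned}\tau^2\|\chi z'\|_\rho&\le C\|e^{\tau\phi}\chi v\|_\rho+C\tau E+e^{C\tau}\|1_{\omega_0}z'\|_\rho,\\ \tau^2\|e^{\tau\phi}\chi v\|_\rho&\le C\tau^3E+e^{C\tau}\|1_{\omega_0}v\|_\rho .\end{aligned}$$
Insert the second inequality in the first, and bound $(1-\chi)z'$ by (7). This yields
$$\tau\|z'\|_\rho\le CE+e^{C\tau}\bigl(\|1_{\omega_0}z'\|_\rho+\|1_{\omega_0}v\|_\rho\bigr).\tag{8}$$

*Step 4: the local term in $v$.* Fix a nonnegative $\zeta_0\in C_c^\infty(\omega)$ equal to $1$ on $\omega_0$. For $\lambda_0$ large we have $\omega\subset\{\tau\phi\ge1\}$. So (6) gives
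$$\|1_{\omega_0}v\|_\rho^2\le\iint\rho^2\zeta_0\,v\cdot\Delta z'=\iint z'\cdot\Delta(\rho^2\zeta_0v)\le C\tau^3E\,\|1_\omega z'\|_\rho .$$
By Young's inequality, the term containing $v$ in (8) is at most $E+e^{C\tau}\|1_\omega z'\|_\rho$, with a larger $C$. ∎

## 5. Proof of Theorem 1

*Step 1: low frequencies.* Let $z$ be a low-frequency solution. Propositions 4 and 6 give
$$E\le C\frac\lambda\tau E+e^{C\tau}\|1_\omega z'\|_\rho .$$
Take $\tau=M\lambda$ with $M\ge M_0$ a large constant, and absorb the first term on the right. Removing the weight $m$ costs a factor $e^{C\lambda}$, so
$$\int_{\mathbb R}\theta^2\|z\|_\Omega^2\,dt\le e^{C\lambda}\int_{\mathbb R}\theta^2\|z'\|_\omega^2\,dt .$$
On $[-1/\lambda,0]$ we have $\theta\ge4^{-\lambda}$ and $\|z(t)\|_\Omega\ge\|z(0)\|_\Omega$. Hence, for some constant $C_0>0$,
$$\|z(0)\|_\Omega^2\le e^{C_0\lambda}\int_{\mathbb R}\theta^2\|z'\|_\omega^2\,dt .$$
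By (1), the integrand is at most $16^\lambda e^{-2\lambda^2|t|}\|z(0)\|_\Omega^2$. Put $K=C_0+4$. The times $|t|>K/(2\lambda)$ contribute at most
$$(16e^{-4})^\lambda\|z(0)\|_\Omega^2\le\tfrac12\|z(0)\|_\Omega^2$$
to the right-hand side, and this can be absorbed.

The norm $\|z(t)\|_\Omega$ is nonincreasing, and the class of low-frequency solutions is invariant under time translation. We conclude that, for every $T$ and every $\lambda\ge\lambda_0$,
$$\|z(T)\|_\Omega^2\le e^{K\lambda}\int_{T-K/\lambda}^T\|z'\|_\omega^2\,dt .\tag{9}$$

*Step 2: all frequencies.* Now let $z(t)=e^{-tA}z_0$ with $z_0\in H$. Let $T\le T_0:=\min(1,3K/\lambda_0)$, and choose $\lambda=3K/T$. Write $z=y+r$, where $y$ is the orthogonal projection of $z$ on the modes with $\mu_j\le\lambda^2$. For $t\ge2T/3$,
$$\|r(t)\|_\Omega^2\le e^{-\lambda^2T}\|z_0\|_\Omega^2=e^{-3K\lambda}\|z_0\|_\Omega^2 .$$
Apply (9) to $y$, and use $\|y'\|_\omega^2\le2\|z'\|_\omega^2+2\|r\|_\Omega^2$ on $[2T/3,T]$. This gives
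$$\|z(T)\|_\Omega^2=\|y(T)\|_\Omega^2+\|r(T)\|_\Omega^2\le2e^{K\lambda}\Bigl(\int_0^T\|z'\|_\omega^2\,dt+e^{-3K\lambda}\|z_0\|_\Omega^2\Bigr).$$
Put $h(t)=\frac12e^{-3K^2/t}$. Then $h(T)=\frac12e^{-K\lambda}$ and $h(T/2)=\frac12e^{-2K\lambda}\ge e^{-3K\lambda}$. So for every solution and every $T\le T_0$,
$$h(T)\|z(T)\|_\Omega^2-h(T/2)\|z(0)\|_\Omega^2\le\int_0^T\|z'\|_\omega^2\,dt .$$
Let $t_j=2^{-j}T$ and apply this on the interval $[t_{j+1},t_j]$, whose length is $t_{j+1}$:
$$h(t_{j+1})\|z(t_j)\|_\Omega^2-h(t_{j+2})\|z(t_{j+1})\|_\Omega^2\le\int_{t_{j+1}}^{t_j}\|z'\|_\omega^2\,dt .$$
The sum over $j\ge0$ telescopes. Since $h(t_j)\to0$, it gives
$$\|z(T)\|_\Omega^2\le2e^{6K^2/T}\int_0^T\|z'\|_\omega^2\,dt .$$
For $T>T_0$, use this inequality at $T_0$ together with $\|z(T)\|_\Omega\le\|z(T_0)\|_\Omega$. This proves (a).

*Step 3: duality.* Let $u$ be the solution with initial value $u_0$ and control $f$. For every $z(t)=e^{-tA}z_0$, Duhamel's formula gives
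$$\int_\Omega u(T)\cdot z_0=\int_\Omega u_0\cdot z(T)+\int_0^T\!\!\int_\omega f(T-t)\cdot z(t)\,dx\,dt .\tag{10}$$
By (a), the map
$$z'|_{(0,T)\times\omega}\longmapsto-\int_\Omega u_0\cdot z(T)$$
is a well-defined linear functional on a subspace of $L^2((0,T)\times\omega)^{n-1}$, of norm at most $Ce^{C/T}\|u_0\|_\Omega$. By the Riesz theorem, it is represented by some $g\in L^2((0,T)\times\omega)^{n-1}$ obeying the same bound.

Take $f(t)=(g(T-t),0)$. The right-hand side of (10) then vanishes for every $z_0\in H$, so $u(T)=0$. This proves (b). ∎
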